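# Envy-free division of a graphical cake with the optimal share

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei and Suksompong proved that $n$ agents can always be given connected pieces of a graphical cake worth at least $1/(2n-1)$ to each, and that this fraction is optimal. We prove that the same optimal fraction is attained by an allocation that is exactly envy-free. Some cake may be left over, which is unavoidable. On a tree, envy-freeness is compatible with the full maximin share, even for non-additive valuations. When all the cake must be allocated, we lower the best known additive envy from $1/2$ to the optimal $1/3$, with multiplicative envy at most $3$. We also prove the chore-division conjecture of Bei and Suksompong.

## 1. Introduction

The cake is a finite connected graph $G$ whose edges are copies of $[0,1]$. Agent $i\in[n]$ has a non-atomic probability measure $\mu_i$ on $G$. A *piece* is a nonempty closed connected subset of $G$. An *allocation* is a list of pieces $A_1,\dots,A_n$, any two of which meet in finitely many points. It is *complete* if the pieces cover $G$, and *envy-free* if $\mu_i(A_i)\ge\mu_i(A_j)$ for all $i,j$. This is the model of Bei and Suksompong [1], with connectivity built into the word "piece".

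### Previous results

**Shares.** The main theorem of [1] gives an allocation with $\mu_i(A_i)\ge 1/(2n-1)$ for all $i$. This is optimal on a star with $2n-1$ edges. On a star with $k$ edges, $3\le k\le 2n-2$, the optimal fraction is $1/(n+\lceil k/2\rceil-1)$ [1].

Elkind, Segal-Halevi and Suksompong [3] proved that, when points cannot be shared, every agent can receive her maximin share on a forest. They also gave ordinal relaxations for other graphs, recently improved by Bei, Hummel and Suksompong [4]. These guarantees do not control envy. The algorithm of [1] can produce envy by a factor linear in $n$ [5].

**Envy.** An interval has a complete envy-free allocation [9, 10]. Bei and Suksompong asked what exact or approximate envy-freeness is possible on other graphs. Igarashi and Zwicker [6] and Deligkas et al. [7] studied the existence and complexity of complete envy-free allocations, which need not exist.

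The best general bounds we know are due to Yuen and Suksompong [5]. Their complete allocations have:

- additive envy at most $1/2$ on every graph, against a lower bound of $1/3$;
- envy ratio at most $3+\varepsilon$ on stars;
- envy ratio at most $2+\varepsilon$ on every graph when the valuations are identical.

Envy-freeness with leftover cake and a guaranteed share was studied for the interval in [8]. We know of no earlier result for arbitrary graphs that combines exact envy-freeness with a share of order $1/n$.

### New results

Our main theorem shows that requiring exact envy-freeness does not lower the guarantees of [1].

**Theorem 1.** *For every graph $G$ and all $\mu_1,\dots,\mu_n$, there is an allocation with*
$$\mu_i(A_i)\ \ge\ \mu_i(A_j)\qquad\text{and}\qquad \mu_i(A_i)\ \ge\ \frac1{2n-1}\qquad\text{for all } i,j .$$
*If $G$ is a star with $k$ edges, $3\le k\le 2n-2$, the fraction can be raised to $1/(n+\lceil k/2\rceil-1)$.*

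Both fractions are optimal by [1]. The allocation cannot also be required to be complete: this fails already for two identical agents on a three-edge star (Section 6).

We deduce Theorem 1 from a result on trees. Let $T$ be a tree with its path metric. Let $\mathcal K(T)$ be the set of its pieces, called *subtrees*. This set is compact in the Hausdorff metric. A *continuous valuation* is a continuous function $u:\mathcal K(T)\to[0,\infty)$ that vanishes on single points. It need not be additive or monotone.

For a subtree $K$, let $K^\circ$ be the set of points $p\in K$ such that $K\setminus\{p\}$ is disconnected. Thus $K^\circ$ is $K$ without its finitely many ends, and it is empty if $K$ is a point. Call $K$ and $L$ *separate* if $K^\circ\cap L^\circ=\emptyset$. Separate subtrees meet in finitely many points. The *maximin share* of $u$ is
$$\operatorname{MMS}(u)=\sup\Big\{\min_{j} u(K_j): K_1,\dots,K_n\text{ are pairwise separate subtrees}\Big\}.$$
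Closures of disjoint connected sets are separate, and separate subtrees become disjoint when their ends are removed. So this is the maximin share in the model of [3, 4], where points are not shared.

**Theorem 2.** *Let $u_1,\dots,u_n$ be continuous valuations on a tree $T$. There are pairwise separate subtrees $C_1,\dots,C_n$ and a set $H$ of at most $n-1$ points such that, for every $i$:*

1. *$u_i(C_i)\ge u_i(C_j)$ for all $j$;*
2. *$u_i(C_i)\ge u_i(K)$ for every subtree $K$ with $K^\circ\cap H=\emptyset$.*

*In particular, $u_i(C_i)\ge\operatorname{MMS}(u_i)$ for every $i$.*

This adds exact envy-freeness to the guarantee of [3] for trees. The next theorem closes the additive gap left in [5]. It also extends the ratio of [5] for stars to all graphs and removes the $\varepsilon$.

**Theorem 3.** *For every graph $G$ and all $\mu_1,\dots,\mu_n$, there is a complete allocation with*
$$\mu_i(A_j)\le\min\Big\{3\mu_i(A_i),\ \mu_i(A_i)+\tfrac13\Big\}\qquad\text{for all } i,j .$$
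*It can be found in polynomial time with at most $n-1$ cut queries and $O(n(|E(G)|+n))$ evaluation queries. The constant $1/3$ is optimal for every even $n$.*

Finally, we treat the $\mu_i$ as costs.

**Theorem 4.** *For every graph $G$ and all $\mu_1,\dots,\mu_n$, there is a complete allocation with $\mu_i(A_i)\le 2/(n+1)$ for all $i$.*

In [1] this bound is proved for $n\le5$, shown to be best possible for every $n$, and conjectured for all $n$. We have not been able to consult the journal version [2], so we make no priority claim for Theorem 4.

### Method and borrowed ideas

The main new tool is a contractible space of weighted packings of subtrees (Lemma 6). It lets us apply a fixed-point argument even though the greedy division of a tree changes discontinuously at branch points.

The other ingredients are known:

- Choosing a deepest subtree is standard for chordal graphs [15] and is used in [3, 12].
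- Minimal desirable sets are used as in Chaudhury et al. [14].
- Following a fixed-point theorem with a matching argument goes back to [9, 10, 17].
- The cutting step in Lemma 8, and its use in cut-and-choose, come from [1].

Lemma 6 can be viewed as a higher-dimensional form of the fact that equal-size independent sets of a chordal graph are connected by single exchanges [16].

## 2. A contractible space of packings

In Sections 2 and 3, $F$ is a finite combinatorial tree with a fixed root. A *bundle* is a nonempty connected set of vertices. Its *top* is its unique vertex closest to the root.

**Lemma 5.** *Let $\mathcal F$ be a family of bundles.*

*(a) Suppose the top $r$ of $S\in\mathcal F$ is deepest among the tops of members of $\mathcal F$. Then every member that meets $S$ contains $r$.*

*(b) If $\mathcal F$ has no $k$ pairwise disjoint members, then some set of at most $k-1$ vertices meets every member.*

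*Proof.* (a) Let $P\in\mathcal F$ and $v\in P\cap S$. Both $r$ and the top of $P$ lie on the path from $v$ to the root, and $r$ is at least as deep. So $r$ lies on the path from $v$ to the top of $P$, which is contained in $P$.

(b) Use induction on $k$. The claim is trivial if $\mathcal F$ is empty, which covers $k=1$. Otherwise take $S$ and $r$ as in (a). The members avoiding $r$ are disjoint from $S$, so no $k-1$ of them are pairwise disjoint. By induction, at most $k-2$ vertices meet them all. Add $r$. ∎

A *claim* is a pair $(i,P)$ consisting of an agent and a bundle. Let $x$ be a nonnegative real vector indexed by all claims. Form a graph on the support of $x$ by joining two claims when their bundles intersect. The connected components of this graph are the *clusters* of $x$. The *weight* of a set $\Gamma$ of claims is $x(\Gamma)=\sum_{a\in\Gamma}x_a$.

For a set $\mathcal A$ of claims and an integer $k\ge1$, define
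$$X_k(\mathcal A)=\{x\ge0:\ \operatorname{supp}x\subseteq\mathcal A,\ \ x(\mathcal A)=k,\ \ \text{every cluster of $x$ has weight at most }1\}.$$
Clearly $\mathcal A\subseteq\mathcal B$ implies $X_k(\mathcal A)\subseteq X_k(\mathcal B)$.

**Lemma 6.** *If $\mathcal A$ contains $k$ claims with pairwise disjoint bundles, then $X_k(\mathcal A)$ is nonempty and contractible.*

*Proof.* Use induction on $k$. For $k=1$ the cluster condition is automatic, so the space is a simplex.

Let $k\ge2$. Choose $a\in\mathcal A$ whose bundle $S$ has the deepest top $r$. Let $\mathcal R\subseteq\mathcal A$ consist of the claims whose bundles contain $r$, and put $\mathcal A'=\mathcal A\setminus\mathcal R$. By Lemma 5(a), every bundle in $\mathcal A'$ is disjoint from $S$. Write $e_a$ for the unit vector at $a$, and $x|_{\mathcal R}$ for $x$ with the coordinates outside $\mathcal R$ set to zero.

*Step 1: move the weight on $\mathcal R$ to $a$.* For $x\in X_k(\mathcal A)$ and $\theta\in[0,1]$, put
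$$h_\theta(x)=x-\theta\,x|_{\mathcal R}+\theta\,x(\mathcal R)\,e_a .$$
This is continuous in $(\theta,x)$, nonnegative, and of total weight $k$. We check the cluster condition.

If $x(\mathcal R)=0$, nothing changes. Otherwise all claims of $\mathcal R\cap\operatorname{supp}x$ lie in one cluster $\Gamma$ of $x$, because their bundles contain $r$. The only claim that can enter the support is $a$. Every claim in $\operatorname{supp}x$ whose bundle meets $S$ belongs to $\mathcal R$, hence to $\Gamma$. So each cluster of $h_\theta(x)$ is contained either in $\Gamma\cup\{a\}$, whose new weight is $x(\Gamma)\le1$, or in another cluster of $x$, whose weight is unchanged.

Thus $h_\theta$ is a deformation retraction of $X_k(\mathcal A)$ onto $X_k(\mathcal A'\cup\{a\})$.

*Step 2: raise the weight of $a$ to $1$.* Write a point of $X_k(\mathcal A'\cup\{a\})$ as $c\,e_a+x'$, where $0\le c\le1$ and $x'$ is supported on $\mathcal A'$. Put $c_\theta=c+\theta(1-c)$ and move the point to
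$$c_\theta\,e_a+\frac{k-c_\theta}{k-c}\,x' .$$
This is continuous because $k-c\ge1$, and the total weight remains $k$. The claim $a$ is adjacent to no claim of $\mathcal A'$ and has weight at most $1$. All other cluster weights are multiplied by a number in $(0,1]$. So this is a deformation retraction onto $e_a+X_{k-1}(\mathcal A')$.

At most one of $k$ disjoint bundles contains $r$. Hence $\mathcal A'$ contains $k-1$ claims with pairwise disjoint bundles, and $X_{k-1}(\mathcal A')$ is nonempty and contractible by induction. ∎

## 3. A discrete theorem

**Theorem 7.** *Let $F$ have at least $n$ vertices, and let $u_1,\dots,u_n$ be arbitrary real functions on its bundles. There are pairwise disjoint bundles $P_1,\dots,P_n$ and a set $H$ of at most $n-1$ vertices such that*
$$u_i(Q)\le u_i(P_i)\quad\text{for all } i$$
*whenever the bundle $Q$ is a proper subset of some $P_j$ or is disjoint from $H$.*

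*Proof.* Only comparisons between an agent's own values matter. So we may assume that every $u_i$ takes values in $\{0,1,\dots,M-1\}$ for some integer $M\ge1$.

**Thresholds.** For $t\in\{0,\dots,M\}^n$, call a bundle $Q$ *$t$-good* if $u_i(Q)\ge t_i$ for some $i$. Let
$$\mathcal A(t)=\{(i,P):\ P\text{ is an inclusion-minimal $t$-good bundle and }u_i(P)\ge t_i\}.$$
Call $t$ *rich* if there are $n$ pairwise disjoint $t$-good bundles, and *poor* otherwise. We use three facts.

- **(F1)** If $t$ is rich, then $\mathcal A(t)$ contains $n$ claims with pairwise disjoint bundles. Indeed, each good bundle contains a minimal one.
- **(F2)** If $t_i=0$ for some $i$, then $t$ is rich, since every single vertex is good.
- **(F3)** If $t_i=M$, then $\mathcal A(t)$ contains no claim of agent $i$.

**A continuous choice of weights.** Subdivide $[0,M]^n$ into unit cubes. A *cell* is a closed face, of any dimension, of one of these cubes. Its vertices are its *corners*. For a cell $\sigma$, let $\mathcal A(\sigma)$ be the union of $\mathcal A(t)$ over its corners $t$, and put
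$$Y(\sigma)=\begin{cases}\{2x:\ x\in X_n(\mathcal A(\sigma))\}&\text{if every corner of $\sigma$ is rich},\\[2pt] \{0\}\cup\{\lambda x:\ 0\le\lambda\le2,\ x\in X_n(\mathcal A(\sigma))\}&\text{otherwise.}\end{cases}$$
Each $Y(\sigma)$ is nonempty and contractible. In the first case this follows from (F1) and Lemma 6. In the second case $Y(\sigma)$ is star-shaped about $0$. Also, $Y(\tau)\subseteq Y(\sigma)$ whenever $\tau$ is a face of $\sigma$.

Consequently there is a continuous map $y$ on $[0,M]^n$ with $y(\sigma)\subseteq Y(\sigma)$ for every cell. To construct it, choose its values at the corners and proceed by increasing dimension. When we reach $\sigma$, its boundary sphere is already mapped into the contractible space $Y(\sigma)$, so the map extends over $\sigma$.

**A fixed point.** Let $d_i(s)=\sum_P y(s)_{(i,P)}$ be the total weight of agent $i$'s claims. By Brouwer's theorem, the map
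$$s\longmapsto\Big(\min\big\{M,\ \max\{0,\ s_i+d_i(s)-1\}\big\}\Big)_{i\in[n]}$$
has a fixed point $s\in[0,M]^n$. At this point,
$$s_i<M\ \Rightarrow\ d_i(s)\le1,\qquad\qquad s_i>0\ \Rightarrow\ d_i(s)\ge1. \tag{1}$$
Let $\sigma$ be the smallest cell containing $s$. If $s_i$ is an integer, then every corner $t$ of $\sigma$ has $t_i=s_i$.

If $s_i=M$, then (F3) gives $d_i(s)=0$, contradicting (1). Hence $s_i<M$ and $d_i(s)\le1$ for all $i$. The total weight of $y(s)$ is therefore at most $n$. If all corners of $\sigma$ were rich, it would be $2n$. So $\sigma$ has a poor corner $t^*$.

By (F2), no coordinate of $t^*$ is zero. Hence no coordinate of $s$ is zero, and (1) gives $d_i(s)=1$ for all $i$. The total weight of $y(s)$ is exactly $n$. This forces $\lambda=1$ in the definition of $Y(\sigma)$, so $y(s)\in X_n(\mathcal A(\sigma))$.

**A matching.** For any set $I$ of agents, their claims have total weight $|I|$. Each cluster of $y(s)$ has weight at most $1$, so at least $|I|$ clusters contain a claim of an agent in $I$. By Hall's theorem, we can choose claims $(1,P_1),\dots,(n,P_n)$ from distinct clusters. The bundles $P_i$ are then pairwise disjoint.

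**Verification.** For each $i$, choose a corner $t^{(i)}$ of $\sigma$ with $(i,P_i)\in\mathcal A(t^{(i)})$. Two corners differ by at most $1$ in each coordinate. So if $t$ is any corner of $\sigma$ and $Q$ is not $t$-good, then for every $i$,
$$u_i(Q)\ \le\ t_i-1\ \le\ t^{(i)}_i\ \le\ u_i(P_i). \tag{2}$$
A bundle $Q\subsetneq P_j$ is not $t^{(j)}$-good, by minimality of $P_j$, so (2) applies to it.

Since $t^*$ is poor, Lemma 5(b) gives a set $H$ of at most $n-1$ vertices meeting every $t^*$-good bundle. A bundle disjoint from $H$ is not $t^*$-good, so (2) applies to it as well. ∎

*Remark.* Among any $n$ disjoint bundles, one avoids $H$. So for indivisible goods on a tree, Theorem 7 gives a partial allocation in which everyone receives her maximin share and nobody envies a proper connected subset of any allocated bundle. The maximin guarantee alone is due to Bouveret et al. [12]. Complete connected allocations on trees need not be envy-free even up to one good [13].

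## 4. Proof of Theorem 2

For $m\ge n$, subdivide each edge of $T$ into $m$ equal parts, obtaining a combinatorial tree $F_m$. A bundle $P$ of $F_m$ spans a subtree $[P]$ of $T$, and disjoint bundles span disjoint subtrees. Apply Theorem 7 to the functions $P\mapsto u_i([P])$. We obtain bundles $P_1^m,\dots,P_n^m$ and a set $H^m$, which we may enlarge to have exactly $n-1$ points.

By compactness, pass to a subsequence along which each $[P_i^m]$ converges to a subtree $C_i$ and the $n-1$ points of $H^m$ converge. Let $H$ be the set of their limits.

**The subtrees are separate.** Let $p\in C_i^\circ$. Then $C_i$ meets two different components of $T\setminus\{p\}$. These components are open, so $[P_i^m]$ meets both for large $m$. Being connected, it then contains $p$. Since the subtrees $[P_i^m]$ are disjoint, $p$ cannot belong to $C_j^\circ$ for any $j\ne i$.

**Property 1.** If $C_j$ is a point, then $u_i(C_j)=0\le u_i(C_i)$. Otherwise $P_j^m$ has at least two vertices for large $m$. Delete one of its leaves to get a bundle $Q^m\subsetneq P_j^m$. Then $[Q^m]\to C_j$, and Theorem 7 gives $u_i([Q^m])\le u_i([P_i^m])$. Taking limits gives $u_i(C_j)\le u_i(C_i)$.

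**Property 2.** Let $K^\circ\cap H=\emptyset$. We may assume that $K$ is not a point. For small $\varepsilon>0$, shorten each end of $K$ by $\varepsilon$ to obtain a nondegenerate subtree $K_\varepsilon\subseteq K^\circ$. It is compact and avoids $H$, so it avoids $H^m$ for large $m$.

For large $m$, the vertices of $F_m$ in $K_\varepsilon$ form a bundle $Q^m$, and $[Q^m]\to K_\varepsilon$. Theorem 7 and continuity give $u_i(K_\varepsilon)\le u_i(C_i)$. Now let $\varepsilon\to0$.

**The maximin share.** If $K_1,\dots,K_n$ are pairwise separate, then one of the $n$ disjoint sets $K_j^\circ$ avoids $H$. Property 2 gives $u_i(C_i)\ge\min_j u_i(K_j)$. ∎

## 5. Proof of Theorem 1

**Measures are continuous valuations.** Let $\mu$ be a finite non-atomic measure on a tree. If subtrees $K$ and $K'$ are at Hausdorff distance at most $\varepsilon$, then $K'\setminus K$ lies in $\{p:0<\operatorname{dist}(p,K)\le\varepsilon\}$. This set meets each edge in at most two intervals of length at most $\varepsilon$. The measure of such intervals tends to zero uniformly as $\varepsilon\to0$. The same holds for $K\setminus K'$, so $\mu$ is continuous on subtrees.

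**Unfolding the graph.** As in [1], while the graph contains a cycle, detach one end of an edge of that cycle and make it a new leaf. This produces a tree.

Next, while some vertex has degree $d\ge4$, replace it by two vertices joined by an auxiliary edge. Attach two of its edges to the first vertex and the other $d-2$ to the second. We end with a tree $T$ of maximum degree at most $3$.

Transfer the measures to $T$, giving auxiliary edges measure zero. Collapsing the auxiliary edges and reattaching the detached ends defines a continuous surjection $\pi:T\to G$. It maps each subtree to a piece of the same value for every agent. Subtrees with finite intersection have images with finite intersection, because every point of $G$ other than a vertex has exactly one preimage.

**The general bound.** Apply Theorem 2 on $T$ and put $A_i=\pi(C_i)$. This is an envy-free allocation of $G$.

Delete the points of $H$ from $T$ one at a time. All degrees are at most $3$, so each deletion increases the number of components by at most $2$. Thus $T\setminus H$ has at most $2n-1$ components. For each $i$, some component $D$ therefore has $\mu_i(D)\ge1/(2n-1)$.

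For $h\in H$, the set $\overline D\setminus\{h\}$ lies between the connected set $D$ and its closure, so it is connected. Hence $(\overline D)^\circ\cap H=\emptyset$, and property 2 gives
$$\mu_i(A_i)=\mu_i(C_i)\ \ge\ \mu_i(\overline D)\ \ge\ \frac1{2n-1}.$$

**Stars.** Let $G$ be a star with $k$ edges, and put $\beta=1/(n+\lceil k/2\rceil-1)$. The $k$ original edges are pendant edges of $T$. By Theorem 2, it suffices to find, for each $i$, $n$ pairwise separate subtrees of $T$ of $\mu_i$-value at least $\beta$.

Starting at the tip of each original edge, cut off intervals of value exactly $\beta$ until the rest of that edge has value less than $\beta$. Suppose this yields $q$ intervals in total. If $q\ge n$, we are done.

Otherwise put $r=n-q$. The remaining subtree $T'$ has value
$$1-q\beta=(r+\lceil k/2\rceil-1)\beta ,$$
and this is less than $k\beta$. Hence $r\le\lfloor k/2\rfloor$, and so $\mu_i(T')\ge(2r-1)\beta$. Apply the proof of the general bound to $T'$, which has maximum degree at most $3$, with $r$ copies of agent $i$. It gives $r$ separate subtrees of value at least $\beta$. Together with the $q$ intervals, these are the required $n$ subtrees. ∎

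## 6. Complete allocations

The following lemma isolates the cutting step of [1].

**Lemma 8.** *Let $w$ be a continuous valuation on a tree $T$, and let $0<\alpha\le w(T)$. Then $T$ is the union of two subtrees $S,S'$ meeting in one point, such that one of the following holds:*

*(a) $w(S)=\alpha$;*

*(b) $w(S)\ge\alpha$, and $S$ is the union of two subtrees $L,R$ meeting in one point, with $w(L)<\alpha$ and $w(R)<\alpha$.*

*Proof.* Root $T$, and let $T_v$ be the subtree consisting of a vertex $v$ and everything below it. Choose a deepest $v$ with $w(T_v)\ge\alpha$. It has a child, since $w$ vanishes on points. A *branch* at $v$ is an edge from $v$ to a child $c$, together with $T_c$.

If some branch has value at least $\alpha$, slide a point from $c$ towards $v$. Since $w(T_c)<\alpha$, at some moment the part of the branch below the point has value exactly $\alpha$. This gives (a).

Otherwise add branches at $v$ one at a time until their union $S$ first has value at least $\alpha$. Let $R$ be the last branch and $L$ the union of the earlier ones. This gives (b).

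In both cases $S'$ is the rest of $T$ together with the cutting point. ∎

Given a piece $P$ with $\mu(P)>0$, unfold it and apply Lemma 8 with $w=\mu$ and $\alpha=\mu(P)/3$. Then $\alpha\le\mu(S)\le2\alpha$. Thus:

> **(Split)** An agent can divide any piece of positive value into two pieces, each worth at least one third of it to her.

### Proof of Theorem 3

**The algorithm.** A *partition* is a set of pieces that cover $G$ and have pairwise finite intersections. An agent $i$ holding a member $A$ of a partition is *content* if
$$\mu_i(Q)\le\min\{3\mu_i(A),\ \mu_i(A)+\tfrac13\}\quad\text{for every member }Q .$$
We maintain a partition into $k$ pieces held by $k$ distinct content agents. For $k=1$, give $G$ to anyone.

Suppose $k<n$. For every agent $i$, fix one member $\varphi(i)$ of the partition that she values most. Take an agent $i$ with no piece, and let $j$ be the holder of $\varphi(i)$. If $\varphi(j)\ne\varphi(i)$, transfer this piece from $j$ to $i$, who is content with it. Then repeat with $j$ in the role of $i$.

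Each transfer increases the number of agents $a$ who hold $\varphi(a)$. So after at most $k$ transfers we reach an agent $i$ with no piece and an agent $j$ holding $P=\varphi(i)=\varphi(j)$. Now $i$ divides $P$ using (Split), $j$ takes the part she prefers, and $i$ takes the other. There are now $k+1$ pieces and $k+1$ holders.

**All holders are content.** The other holders keep their pieces, and the partition has only been refined. So they remain content.

Consider $a\in\{i,j\}$ and put $v=\mu_a(P)$. She receives value at least $v/3$. Every piece is worth at most $v$ to her, which gives the ratio $3$. Her envy towards the other part of $P$ is at most $2v/3-v/3\le1/3$. Any other piece $Q$ satisfies $\mu_a(Q)\le v$ and $\mu_a(Q)+v\le1$. Hence $\mu_a(Q)\le1/2$, and her envy towards $Q$ is at most
$$\mu_a(Q)-\frac v3\ \le\ \frac23\,\mu_a(Q)\ \le\ \frac13 .$$
After $n-1$ rounds we have the required allocation.

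**Complexity.** Each use of (Split) makes at most one cut inside an edge. So every piece considered is a union of intervals from a common subdivision of $G$ into at most $|E(G)|+n-1$ intervals. It suffices for every agent to evaluate each such interval when it is created. All other steps take polynomial time.

**Optimality of $1/3$.** Let $n=2m$. Join a hub to vertices $c_1,\dots,c_m$ by edges called *stems*. Attach three pendant edges to each $c_g$, forming a three-edge star $Y_g$. For each $g$, two agents have the uniform measure on $Y_g$.

In a complete allocation, let $p_g$ be the number of pieces that meet $Y_g$ in positive length. A piece counted for $s\ge2$ different stars contains $s$ whole stems, and no stem is contained in two pieces. Therefore
$$\sum_g p_g\le 2m+(m-1)<3m ,$$
and some $p_g$ is at most $2$. Since pieces are closed, these at most two pieces cover $Y_g$. One of them contains two tips of $Y_g$, and hence two whole edges. At least one of the two agents who value $Y_g$ does not hold that piece. She values it at least $2/3$ and her own piece at most $1/3$. ∎

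*Remark.* On an interval the cutter can halve $P$ exactly. The same proof then gives envy ratio $2$ and additive envy $1/4$ with $O(n^2)$ queries. Barman and Kulkarni [11] obtained these constants up to arbitrarily small error terms by a different algorithm.

## 7. Proof of Theorem 4

After unfolding and rescaling, it suffices to prove the following statement.

> If $n\ge1$ agents have non-atomic cost measures $c_i$ on a tree $T$, with $c_i(T)\le n+1$ for all $i$, then some complete allocation costs each agent at most $2$.

Use induction on $n$. Put $w(K)=\min_i c_i(K)$, which is a continuous valuation. If $w(T)\le2$, give $T$ to an agent attaining the minimum and a single point to everyone else. This covers $n=1$. Assume from now on that $w(T)>2$.

If $n=2$, the first agent uses (Split) to make two pieces, each costing her at most $\frac23\cdot3=2$. The second agent takes the one that is cheaper for her, at cost at most $3/2$.

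Let $n\ge3$ and apply Lemma 8 with $\alpha=1$. There are two cases.

- **$w(S)\le2$.** Give $S$ to an agent attaining the minimum. Every agent has $c_i(S)\ge1$, so $c_i(S')\le n$. Apply induction to $S'$ and the other $n-1$ agents.
- **$w(S)>2$.** Then alternative (b) holds. Choose agents $a,b$ with $c_a(L)<1$ and $c_b(R)<1$. They are distinct, since otherwise $w(S)<2$. Give $L$ to $a$ and $R$ to $b$. Every agent has $c_i(S')<n-1$, so induction applies to $S'$ and the other $n-2\ge1$ agents. ∎

## 8. What remains open

Theorem 1 is an existence result, and we give no efficient algorithm for it. Theorem 3 is efficient and allocates everything, but its envy ratio only implies a share of $1/(3n-2)$.

By Theorem 3 and its lower-bound example, the best envy ratio for complete allocations lies between $2$ and $3$. We have not determined it. A ratio of $2$ would give the optimal share $1/(2n-1)$ and the optimal additive envy $1/3$ in a single complete allocation.
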